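\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\allowdisplaybreaks[2]

\begin{document}

\title[Improving and endpoint bounds]{Sharp $L^p$-improving and endpoint
bounds for the strong $\ell^r$ spherical maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge3$ and $1<r<\infty$. We study maximal averages over coordinate
dilates of the $\ell^r$ unit sphere, weighted by a power of the
determinant of the dilation. We determine, up to its boundary, the set
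of pairs $(p,q)$ for which this operator, or its local version, maps
$L^p(\R^d)$ to $L^q(\R^d)$. For the Euclidean sphere the range is
\[
 p>\frac{d+1}{d-1},\qquad p\le q<dp.
\]
The case $p=q$, $r\ge2$ is a theorem of Lee, Lee, and Oh. For $d\ge4$
and $r\ne d+1$ we also prove that the global operator is of restricted
weak type at the critical exponent. The main new ingredient is an
$L^2\to L^{4d/(d-1)}$ estimate obtained from a bilinear $TT^*$ argument.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $d\ge3$, $n=d-1$, and $1<r<\infty$. Write $\sigma_r$ for
Euclidean surface measure on $S_r=\{y\in\R^d:\sum_j|y_j|^r=1\}$, and
$\mathrm D_t$ for the diagonal matrix with entries $t_1,\dots,t_d$.
For $f\in C_c(\R^d)$ and $0\le\alpha<1$ put
\begin{gather*}
 Af(x,t)=\int_{S_r}f(x-\mathrm D_ty)\,d\sigma_r(y),\qquad
 M_\loc f(x)=\sup_{t\in[1,2]^d}|Af(x,t)|,\\
 M_\alpha f(x)=\sup_{t\in(0,\infty)^d}(t_1\cdots t_d)^\alpha|Af(x,t)|.
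\end{gather*}
Then $M=M_0$ is the strong $\ell^r$ spherical maximal operator, and
$M_\loc f\le M_\alpha f$. By scaling, $M_\alpha$ can map $L^p$ to
$L^q$ only if $\alpha=1/p-1/q$. J.~B.~Lee, S.~Lee, and J.~Oh
\cite[Theorem~1.1]{LLO26} proved that, for $r\ge2$, $M$ is bounded on
$L^p$ exactly when
\[
 p>p_c:=\max\Big\{\frac{d+1}{d-1},\frac r{d-1}\Big\}.
\]
Our first theorem extends this to all $r>1$ and to all pairs of
exponents.

\begin{theorem}\label{thm:main}
Let $d\ge3$, $1<r<\infty$, and $1\le p,q<\infty$. If
\begin{equation}\label{eq:region}
\begin{gathered}
 p>\frac{d+1}{d-1},\qquad p\le q<dp,\\
 \frac{r+d-1}p-\frac{d-1}q<d-1,\qquad
 \frac{2r+d-1}p-\frac{(r+1)(d-1)}q<d-1,
\end{gathered}
\end{equation}
then $M_{1/p-1/q}$, and hence $M_\loc$, is bounded from $L^p(\R^d)$
to $L^q(\R^d)$. Conversely, if $M_\loc$ is bounded from $L^p$ to
$L^q$, then $p>p_c$, and \eqref{eq:region} holds with the strict
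inequalities replaced by non-strict ones.
\end{theorem}

When $q=p$, \eqref{eq:region} reduces to $p>p_c$. When $r\le2$, its
second line follows from the first. Our second theorem concerns the
critical exponent itself.

\begin{theorem}\label{thm:end}
Let $d\ge4$, $1<r<\infty$, and $r\ne d+1$. Then
\[
 \|Mf\|_{L^{p_c,\infty}(\R^d)}\lesssim\|f\|_{L^{p_c,1}(\R^d)}.
\]
The space $L^{p_c,1}$ cannot be replaced by $L^{p_c,b}$ for any $b>1$.
\end{theorem}

The one-parameter theory goes back to Stein \cite{St} and Bourgain
\cite{Bo86}. Bourgain \cite{Bo85} proved the restricted weak type
endpoint for $d\ge3$, of which Theorem~\ref{thm:end} is the
multiparameter analogue. For local $L^p\to L^q$ bounds in that setting
see \cite{SS,Lee03,LZ}.

For $r=2$, J.~Lee, S.~Lee, and S.~Oh \cite{LLO25} showed that $M$ is
bounded for $p>2(d+1)/(d-1)$, and Hickman and Zahl \cite{HZ} lowered
this to $p>2$. The sharp range for $d\ge4$ was reached independently
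by Chen \cite{Chen} and in \cite{LLO26}. For the planar problem, which
we do not treat, see \cite{CGY,PYZ}.

The closest earlier off-diagonal results are Theorems~1.2 and~1.3 of
\cite{LLO26}, which concern $M_\loc$ with $r\ge2$. They require
$q\le2p$ if $d=3$, and
\[
 \frac{d-1}p-\frac{d(d-3)}q<1,\qquad
 \frac{r+1}p-\frac{r(d-2)+1}q<1
\]
if $d\ge4$. That paper points out gaps between these ranges and its
necessary conditions, already for $r=2$. Theorem~\ref{thm:main} closes
them, up to the boundary. The last condition in \eqref{eq:region} comes
from a new example, and it is not implied by the others once
$r>(3d-1)/(d+1)$. We do not decide what happens on the rest of the
boundary of \eqref{eq:region}, nor whether Theorem~\ref{thm:end} holds
for $d=3$ or $r=d+1$.

We use the dyadic patches of \cite{LLO26} and, following \cite{Chen},
decompose in the frequency dual to the defining function. Both papers
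apply $TT^*$ with one coordinate of the centre fixed, and \cite{LLO26}
obtains an $L^2\to L^4$ estimate in this way. We need the same decay at
the larger exponent $4d/(d-1)$, and for that all coordinates must vary.
Two of the surfaces can then have a degenerate tangency, at which the
$TT^*$ kernel is too large. This happens when the difference of the
centres lies near a cone. The cone depends on the point of contact, and
therefore on the arbitrary choice of dilations.

To remove this dependence we square the operator and make a Whitney
decomposition of the input. The bilinear $TT^*$ kernel is then
negligible unless the two surfaces almost touch at two separated
points. A certain third derivative has a fixed sign, and this allows us
to freeze the cone. What remains is a convolution estimate. In
dimension three the same kernel bound gives high-frequency decay on
$L^4$, so that no decoupling or local smoothing theorem is needed.

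Several tools are borrowed. The Whitney reduction to bilinear estimates
is due to Tao, Vargas, and Vega \cite{TVV}, and its product form to
Vargas \cite{Va} and Lee \cite{Lee06}. Treating the square of an
oscillatory integral operator as an operator on a product space is
classical; see \cite{Ho}. For $d=3$, Lemma~\ref{lem:conv} is a version
of the light-cone estimates of Oberlin \cite{Ob}. The passage to all
dilations follows \cite{LLO25,LLO26}, with a bootstrap that originates
in \cite{NSW}. For Theorem~\ref{thm:end} we carry it out without any
logarithmic loss and then apply the summation argument of \cite{Bo85}.

Section~\ref{sec:freq} states the frequency-localized estimates and
deduces the positive results from them. Section~\ref{sec:local} proves
their local versions. Section~\ref{sec:global} passes to all dilations
and gives the examples.

\section{Frequency-localized estimates}\label{sec:freq}

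\subsection{Dyadic patches and normalized estimates}

Fix a nonnegative $\zeta_0\in C_c^\infty((1/(2d),3))$ equal to one on
$[1/d,2]$, and let $\zeta(y)=\prod_{i=1}^d\zeta_0(y_i)$. For
$\epsilon\in[0,1]^n$ and $a\in[2^{-r},2^r]^n$ set
\[
 G_a(y)=\sum_{i=1}^d\epsilon_ia_iy_i^r,\qquad\epsilon_d=a_d=1.
\]
Let $\psi_0$ be a real, even, smooth function supported in $[-2,2]$ and
equal to one on $[-1,1]$, and let $\psi=\psi_0-\psi_0(2\,\cdot)$. The
letter $R$ denotes one of $1,2,4,\dots$. For $c\in\R$ define
\begin{equation}\label{eq:K}
 K_R^{a,c}(y)=\zeta(y)\int\psi(\lambda/R)\,
 e^{i\lambda(G_a(y)-c)}\,d\lambda,
\end{equation}
with $\psi_0$ in place of $\psi$ when $R=1$. Then
\begin{equation}\label{eq:size}
 |K_R^{a,c}|\lesssim\zeta\,R(1+R|G_a-c|)^{-2},\qquad
 \|K_R^{a,c}\|_1\lesssim1.
\end{equation}

For $k\in\Z^d$ write $\langle k\rangle=k_1+\dots+k_d$ and
$K_k(y)=2^{-\langle k\rangle}K(\mathrm D_{2^{-k}}y)$. Put
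\[
 \mathcal L_R^\epsilon f=\sup_{a,c}|f*K_R^{a,c}|,\qquad
 \cM_R^\epsilon f=\sup_{k,a,c}2^{\alpha\langle k\rangle}
 |f*(K_R^{a,c})_k|,
\]
where $c$ ranges over all of $\R$. Let $\bL_R^\epsilon(p,q)$ and
$\bM_R^\epsilon(p,q)$ be the $L^p\to L^q$ norms of these operators,
always with $\alpha=1/p-1/q$.

By the symmetries of $S_r$, it is enough to study the operator
$M_\alpha^+$ associated with the part of $S_r$ where $0<y_i\le y_d$
for all $i$.

\begin{lemma}\label{lem:patch}
Let $\delta$ range over $\{1,\frac12,\frac14,\dots\}^n$, and put
$V_\delta=\delta_1\cdots\delta_n$ and $\epsilon_i=\delta_i^r$. Then
\[
 M_\alpha^+f\lesssim\sum_R\sum_\delta V_\delta^{1-\alpha}\,
 \cM_R^\epsilon|f|.
\]
\end{lemma}

\begin{proof}
Consider the patch where $\delta_i/2<y_i\le\delta_i$ for $i\le n$. On
it $y_d\ge1/d$ and $d\sigma_r\sim dy_1\cdots dy_n$. Let $\delta_d=1$.
Write $t_i\delta_i=2^{k_i}s_i$ with $s_i\in[1,2)$, and set
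$w_i=s_iy_i/\delta_i$. Then $\mathrm D_ty=\mathrm D_{2^k}w$ and
$\zeta(w)=1$. Moreover $G_a(w)=c$, where $a_i=(s_d/s_i)^r$ and
$c=s_d^r$.

The integral over the patch is therefore $O(V_\delta U(c))$, where $U$
is the density of the image under $G_a$ of the measure
$|f|(x-\mathrm D_{2^k}w)\zeta(w)\,dw$. Since $U$ is continuous and
compactly supported,
$2\pi U(c)=\sum_R|f|*(K_R^{a,c})_k(x)$. Finally,
$t_1\cdots t_d\sim2^{\langle k\rangle}/V_\delta$.
\end{proof}

Set
\[
 \Lambda_i=\max\{1,R\epsilon_i\}\quad(1\le i\le d),\qquad
 \Lambda=\Lambda_1\cdots\Lambda_n,\qquad q_*=\frac{4d}{d-1}.
\]
Thus $\Lambda_d=R$. We write $X\lessapprox Y$ if
$X\le C_\eta R^{C\eta}Y$, where $\eta>0$ is arbitrarily small and $C$
depends only on $d$. All implicit constants are independent of $R$ and
$\epsilon$.

\begin{proposition}\label{prop:local}
We have
\begin{align}
 \bL_R^\epsilon(2,q)&\lesssim R^{1/2}\Lambda^{-1/4},
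 \qquad2\le q\le4,\label{eq:24}\\
 \bL_R^\epsilon(2,q_*)&\lessapprox R\,(R\Lambda)^{-(d+1)/(4d)}.
 \label{eq:2q}
\end{align}
If $d=3$, then with $\gamma=1/200$,
\begin{equation}\label{eq:44}
 \bL_R^\epsilon(4,4)\lesssim R^{-\gamma}(R^2/\Lambda)^{1/\gamma}.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:global}
The bounds \eqref{eq:24}--\eqref{eq:44} also hold for $\bM_R^\epsilon$.
Moreover, for $1<p<\infty$ and $p^*=\max\{p,p'\}$,
\begin{equation}\label{eq:pp}
 \bM_R^\epsilon(p,p)\lesssim R^{1/p}\Lambda^{-1/(2p^*)}.
\end{equation}
\end{proposition}

These are proved in Sections~\ref{sec:local} and~\ref{sec:global}. We
add some elementary bounds. From \eqref{eq:size},
\begin{equation}\label{eq:elem}
 \bL_R^\epsilon(1,1)+\bM_R^\epsilon(1,\infty)\lesssim R,\qquad
 \bM_R^\epsilon(\infty,\infty)\lesssim1.
\end{equation}
Let $\mathcal H_i$ be the one-dimensional fractional maximal operator
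of order $\alpha$ in the $i$th variable. It dominates the dilates of
$(1+|y_i|)^{-2}$, weighted as in $\cM_R^\epsilon$. By Minkowski's
inequality, $\mathcal H_1\cdots\mathcal H_d$ maps $L^p$ to $L^q$ when
$1<p\le q<\infty$. Hence $\bM_R^\epsilon(p,q)\lesssim R$ in that range.

Bounds for $\bM_R^\epsilon$ can be interpolated. Indeed, after
linearizing the supremum, the factor $2^{\alpha\langle k(x)\rangle}$
depends analytically on $\alpha$, and Stein's interpolation theorem
applies.

\subsection{Interpolation and summation}

We prove the sufficiency part of Theorem~\ref{thm:main}. Put $u=1/p$,
$v=1/q$, and $\beta=n(1-u+v)/r$. Then \eqref{eq:region} reads
\begin{equation}\label{eq:cond}
 v\le u,\qquad u<\frac{n(1-u)}2,\qquad u<dv,\qquad u<\beta,\qquad
 2u-nv<\beta.
\end{equation}
The terms with $R=1$ in Lemma~\ref{lem:patch} are summable. For
$R\ge2$ define $\theta\in[0,1]$ by $\Lambda=R^{n(1-\theta)}$. Since
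\[
 V_\delta^{1-\alpha}=R^{-\beta\theta}
 \prod_{i=1}^n\min\{1,R\epsilon_i\}^{(1-\alpha)/r},
\]
and the sum over $\delta$ of the last product is $O((\log R)^n)$, it
suffices to find $b>0$ such that
\begin{equation}\label{eq:goal}
 \bM_R^\epsilon(p,q)\lesssim R^{\beta\theta-b}.
\end{equation}

Proposition~\ref{prop:global} and \eqref{eq:elem} give
$\bM_R^\epsilon\lessapprox R^{g(\theta)}$ at the following points.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l}
 (u,v)&g(\theta)\\\hline
 \mathsf O=(0,0)&0\\
 \mathsf Z=(1,0)&1\\
 (u,u),\ \frac12\le u<1&u-\frac n2(1-\theta)(1-u)\\
 \mathsf A=(\frac12,\frac12),\ \mathsf B=(\frac12,\frac14)
 &\frac12-\frac n4(1-\theta)\\
 \mathsf C=(\frac12,\frac n{4d}),\text{ if }\theta\le\frac12
 &\frac{3-d}4+\frac{d^2-1}{4d}\theta\\
 \mathsf C,\text{ if }\theta\ge\frac12
 &\frac12-\frac{n^2}{4d}(1-\theta)
\end{array}
\]
The first entry for $\mathsf C$ is \eqref{eq:2q}. The second comes from
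interpolating $\mathsf O$, $\mathsf Z$, and $\mathsf B$. They agree at
$\theta=1/2$.

The set $0\le v\le u<1$ is covered by the triangles $\mathsf{OCZ}$,
$\mathsf{BCZ}$, $\mathsf{OBC}$, $\mathsf{OAB}$, and the quadrilateral
$\mathsf Q$ with vertices $\mathsf A,\mathsf B,\mathsf Z,(1,1)$. On
$\mathsf Q$ we replace the last vertex by $(u_0,u_0)$ with $u_0$ close
to one. Interpolation in the cell containing $(u,v)$ gives an exponent
$g(\theta)$ that is affine in $\theta$ on $[0,\frac12]$ and on
$[\frac12,1]$. On $\mathsf{OAB}$ and $\mathsf Q$ it is affine on all of
$[0,1]$. Checking the vertices, we find that $g(1)=u$ in every cell,
that $g(\frac12)=u-nv/2$ in the first three, and that
\[
 g(0)=\begin{cases}
 u-dv&\text{on }\mathsf{OCZ},\\
 u-n(1-u)/2&\text{on }\mathsf{BCZ}\text{ and }\mathsf Q,\\
 u(1-n/2)&\text{on }\mathsf{OBC}\text{ and }\mathsf{OAB}.
 \end{cases}
\]
If $d\ge4$, then \eqref{eq:cond} makes $g(\theta)-\beta\theta$ negative
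at the endpoints of each interval on which it is affine. This proves
\eqref{eq:goal}.

If $d=3$, then \eqref{eq:cond} puts $(u,v)$ in
$\mathsf{OBC}\cup\mathsf{OAB}$, where $g(0)=0$. We obtain
$g(\theta)<\beta\theta$ for $0<\theta\le1$, and hence \eqref{eq:goal}
for $\theta\ge\gamma^2/4$. For $\theta<\gamma^2/4$, the global form of
\eqref{eq:44} gives $\bM_R^\epsilon(4,4)\lesssim R^{-\gamma/2}$. Write
\[
 (u,v)=(1-\vartheta)(u_0,v_0)+\vartheta(\tfrac14,\tfrac14)
\]
with $\vartheta>0$ so small that $(u_0,v_0)$ still satisfies
\eqref{eq:cond}. Since $\beta$ is a positive affine function of
$(u,v)$, interpolation gives
$\bM_R^\epsilon(p,q)\lessapprox R^{\beta\theta-\vartheta\gamma/2}$.
So \eqref{eq:goal} holds in this case too.\qed

\subsection{The critical exponent}

We prove the estimate in Theorem~\ref{thm:end}. Let $\alpha=0$ and
$\mathcal A_R=\sum_\delta V_\delta\cM_R^\epsilon$. If $2p^*\ne r$,
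summing \eqref{eq:pp} over each $\delta_i$ gives
\[
 \|\mathcal A_R\|_{p\to p}\lesssim
 R^{1/p-n\min\{1/r,\,1/(2p^*)\}}.
\]
If $r<n+2$, then $p_c=(n+2)/n<2$ and $2p_c^*=n+2>r$. If $r>n+2$, then
$p_c=r/n$, and both $2r/n$ and $2r/(r-n)$ are less than $r$, so
$2p_c^*<r$. Thus for $p$ near $p_c$,
\[
 \|\mathcal A_R\|_{p\to p}\lesssim R^{b(1/p-1/p_c)},
\]
with $b=(n+2)/2$ in the first case and $b=1$ in the second.

Choose such exponents $p_0<p_c<p_1$. Let $|f|\le\mathbf 1_E$ and
$\lambda>0$, and define $R_0$ by $R_0^b=\lambda^{-p_c}$. Using $p_0$
for $R\le R_0$ and $p_1$ for $R>R_0$, we get
\[
 \Big|\Big\{\sum_R\mathcal A_Rf>\lambda\Big\}\Big|
 \lesssim\sum_{j=0}^1\lambda^{-p_j}R_0^{b(1-p_j/p_c)}|E|
 =2\lambda^{-p_c}|E|.
\]
Since $L^{p_c,\infty}$ is normable, $\sum_R\mathcal A_R$ maps
$L^{p_c,1}$ to $L^{p_c,\infty}$. Now apply Lemma~\ref{lem:patch}.\qed

\section{Normalized \texorpdfstring{$L^2$}{L2}-improving estimates}
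\label{sec:local}

This section proves Proposition~\ref{prop:local}. We may take $R$
large. By conjugation, we may replace $\psi$ by
$\psi_+=\psi\mathbf 1_{(0,\infty)}$.

The kernels are supported in $[0,3]^d$, and $p\le q$ in each estimate.
It is therefore enough to bound the $L^q$ norm on a dyadic cube $Q$ of
side $\rho_0$, for $f$ supported in another such cube
$Q'=\prod_iQ_i'$. Here $\rho_0$ is a small power of two depending on
$d$ and $r$. Only $O(1)$ cubes $Q'$ contribute, and for these
$x_i-z_i\sim1$ whenever $x\in Q$ and $z\in11Q'$. After linearization we
must estimate $Tf(x)=\int K_x(z)f(z)\,dz$ for $x\in Q$, where
\[
 K_x(z)=\zeta(x-z)\int\psi_+(\lambda/R)\,
 e^{i\lambda(G_{a(x)}(x-z)-c(x))}\,d\lambda,
\]
uniformly over measurable functions $a(x)$ and $c(x)$.

For two points $x,\tilde x\in Q$ we write $h=x-\tilde x$, $y=x-z$, and
$\tilde y=\tilde x-z$. The values of the selectors at these points are
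$a,c$ and $\tilde a,\tilde c$. Put
\begin{equation}\label{eq:Gamma}
 \Gamma_i(z_i)=\frac{a_iy_i^{r-1}}{\tilde a_i\tilde y_i^{r-1}},
 \qquad\text{so that}\qquad
 \Gamma_i'=\frac{(r-1)\Gamma_ih_i}{y_i\tilde y_i}.
\end{equation}
On $11Q_i'$ we have $\Gamma_i\sim1$, $|\Gamma_i'|\sim|h_i|$, and
$|\Gamma_i^{(k)}|\lesssim_k|h_i|$ for $k\ge1$.

\subsection{The fixed-height estimate}

The estimate \eqref{eq:24} is the counterpart for our kernels of the
$L^2$ bounds in \cite{Chen,LLO26}. We include its short proof. Fix
$x_d$, and set
\begin{align*}
 f_\lambda(z')&=\int f(z',x_d-y_d)\zeta_0(y_d)e^{i\lambda y_d^r}\,dy_d,\\
 U_\lambda g(x')&=\int_{Q_1'\times\dots\times Q_n'}g(z')
 \prod_{i=1}^n\zeta_0(y_i)e^{i\lambda\epsilon_ia_iy_i^r}\,dz'.
\end{align*}
Then $|Tf|\lesssim\int_{R/2}^{2R}|U_\lambda f_\lambda|\,d\lambda$.
Plancherel's theorem in the variable $y_d^r$ gives
$\int\|f_\lambda\|_2^2\,d\lambda\lesssim\|f\|_2^2$.

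The kernel of $U_\lambda U_\lambda^*$ is a product of one-dimensional
integrals with phases
$\lambda\epsilon_i(a_iy_i^r-\tilde a_i\tilde y_i^r)$. With respect to
the variable $\tilde y_i^r$, the expression in parentheses has
derivative $\tilde a_i(\Gamma_i-1)$. Its second derivative thus has
size $|h_i|$. By van der Corput's lemma, or trivially when
$\Lambda_i=1$, the kernel is $O(\prod_{i\le n}(\Lambda_i|h_i|)^{-1/2})$.
The Hardy--Littlewood--Sobolev inequality in each variable gives
$\|U_\lambda\|_{2\to4}\lesssim\Lambda^{-1/4}$. By Cauchy--Schwarz in
$\lambda$,
\[
 \|Tf(\cdot,x_d)\|_4\lesssim R^{1/2}\Lambda^{-1/4}\|f\|_2.
\]
Integration in $x_d$ and H\"older's inequality on $Q$ prove
\eqref{eq:24}.

\subsection{A convolution estimate}

Let $s=q_*/2=2d/(d-1)$ and
$\mathcal P(H)=H_1\cdots H_d\sum_{i=1}^d1/H_i$. We use one classical
fact \cite{Li}: convolution with arclength measure on a compact smooth
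plane arc of nonvanishing curvature maps $L^{3/2}(\R^2)$ to
$L^3(\R^2)$.

\begin{lemma}\label{lem:conv}
For $L\ge2$ let
$k_L=\min\{L,|\mathcal P|^{-1}\}\mathbf 1_{[-1,1]^d}$. Then
\[
 \|k_L*g\|_s\lesssim(\log L)^{d+1}\|g\|_{s'}.
\]
\end{lemma}

\begin{proof}
By Young's inequality, a kernel in $L^{s/2}=L^{d/(d-1)}$ maps $L^{s'}$
to $L^s$. This disposes of the region where some $|H_i|\le L^{-2}$. The
rest is covered by $O((\log L)^d)$ dyadic regions
$\ell_i\le|H_i|\le2\ell_i$. Fix one, with $\ell_1\le\dots\le\ell_d$ by
symmetry. Write $\mathcal P=\Pi t$, where
\[
 \Pi=H_3\cdots H_d,\qquad\kappa=\sum_{i\ge3}\frac1{H_i},\qquad
 t=H_1+H_2+\kappa H_1H_2.
\]
Where $|t|\ge\ell_2/(2d)$, we have
$k_L\lesssim(\ell_2\cdots\ell_d)^{-1}$. This part has $L^{s/2}$ norm
$O(\ell_1\prod_i\ell_i^{-1/d})=O(1)$.

Now let $|t|<\ell_2/(2d)$. Since $|\kappa|\le d/\ell_2$, we have
$|\kappa H_1|,|\kappa H_2|\le2d$ and
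\[
 (1+\kappa H_1)(1+\kappa H_2)=1+\kappa t\in[\tfrac12,\tfrac32].
\]
Both factors therefore have absolute value $\sim1$. Fix $H_3,\dots,H_d$
with $\kappa\ne0$. Then $dH_1\,dH_2\sim dH_1\,dt$. Let $\pi_t$ be the
measure $dH_1$ on the part of the level curve of $t$ lying in our
region. Its mass is $O(\ell_1)$, which bounds its convolution norm on
$L^2(\R^2)$.

The affine map
\[
 (H_1,H_2)\longmapsto
 (\xi_1,\xi_2)=\Big(1+\kappa H_1,\frac{1+\kappa H_2}{1+\kappa t}\Big)
\]
has determinant $\sim\kappa^2$. It carries $\pi_t$ to a measure at most
$|\kappa|^{-1}d\xi_1$ on the fixed arcs $\xi_1\xi_2=1$, $|\xi_1|\sim1$.
So the $L^{3/2}\to L^3$ norm of convolution with $\pi_t$ is
$O(|\kappa|^{2/3}|\kappa|^{-1})$. By interpolation, with weight
$3/d\le1$, its $L^{s'}\to L^s$ norm is
$O(\ell_1^{1-3/d}|\kappa|^{-1/d})$. Integrating in $t$ against
$\min\{L,|\Pi t|^{-1}\}$, we see that the convolution in the first two
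variables has norm at most a constant times
\[
 W(H_3,\dots,H_d)=(\log L)\,|\Pi|^{-1}\ell_1^{1-3/d}|\kappa|^{-1/d}.
\]
By Minkowski's and Young's inequalities in the other variables, it
remains to bound $\|W\|_{s/2}$. The substitution $H_3\mapsto1/H_3$ gives
\[
 \int_{|H_3|\sim\ell_3}|\kappa|^{-1/(d-1)}\,dH_3
 \lesssim\ell_3^{1+1/(d-1)},
\]
uniformly in $H_4,\dots,H_d$. Hence
$\|W\|_{s/2}\lesssim(\log L)\prod_{i\ge4}(\ell_1/\ell_i)^{1/d}\le\log L$.
\end{proof}

\subsection{The bilinear \texorpdfstring{$TT^*$}{TT*} kernel}

Let $\rho_i^{\min}$ be the power of two in
$[\rho_0\Lambda_i^{-1/2},2\rho_0\Lambda_i^{-1/2})$. Make the dyadic
Whitney decomposition of $Q_i'\times Q_i'$ relative to the diagonal,
stopping at length $\rho_i^{\min}$. It consists of products
$\tau_i\times\tau_i'$ of dyadic intervals of a common length
$\rho_i\in[\rho_i^{\min},\rho_0]$. The distance between $\tau_i$ and
$\tau_i'$ is at most $2\rho_i$, and it is at least $\rho_i$ unless
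$\rho_i=\rho_i^{\min}$.

Taking products over $i=1,\dots,d$ gives pairs of boxes
$\tau\sim\tau'$ with side lengths $\rho=(\rho_1,\dots,\rho_d)$. With
$f_\tau=f\mathbf 1_\tau$,
\begin{equation}\label{eq:whitney}
 (Tf)^2=\sum_\rho\sum_{\tau\sim\tau'}Tf_\tau\,Tf_{\tau'}.
\end{equation}
There are $O((\log R)^d)$ vectors $\rho$, and each box has $O(1)$
partners.

Fix a pair $\tau\sim\tau'$. Let $\chi_\tau$ be a product of smooth
cutoffs adapted to the $\tau_i$, equal to one on $\tau$ and supported
in the concentric closed box $\tau^*=\frac32\tau$. Put
\[
 \cK_\tau(x,\tilde x)=\int\chi_\tau(z)^2K_x(z)
 \overline{K_{\tilde x}(z)}\,dz.
\]
The product $Tf_\tau\,Tf_{\tau'}$ is the image of
$f_\tau\otimes f_{\tau'}$ under the operator on $L^2(\R^{2d})$ with
kernel $\chi_\tau(z)K_x(z)\chi_{\tau'}(z')K_x(z')$. Its $TT^*$ kernel is
$\cK_\tau\cK_{\tau'}$. Thus, for $2\le b<\infty$,
\begin{equation}\label{eq:bil}
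 \|Tf_\tau\,Tf_{\tau'}\|_b\le
 \|\cK_\tau\cK_{\tau'}\|_{b'\to b}^{1/2}\,
 \|f_\tau\|_2\|f_{\tau'}\|_2,
\end{equation}
where the middle factor is the norm of the integral operator on $Q$.

Fix $\eta>0$, and fix $x,\tilde x$ with every $h_i\ne0$. Define
\begin{gather*}
 \phi_i(z_i,\sigma)=a_iy_i^r-\sigma\tilde a_i\tilde y_i^r,\qquad
 \Phi(z,\sigma)=\sum_{i=1}^d\epsilon_i\phi_i(z_i,\sigma)-c+\sigma\tilde c,\\
 m_i=\min\{\rho_i,(\Lambda_i|h_i|)^{-1/2}\},\qquad
 w_i=\frac{R^\eta}{\Lambda_im_i}.
\end{gather*}
Note that
\begin{equation}\label{eq:dphi}
 \partial_{z_i}\phi_i=-r\tilde a_i\tilde y_i^{r-1}(\Gamma_i-\sigma).
\end{equation}
Let $\Omega$ be the compact set of $\sigma\in[\frac14,4]$ for which
some $z\in\tau^*$ satisfies
\begin{equation}\label{eq:Omega}
 |\Gamma_i(z_i)-\sigma|\le2w_i\quad(1\le i\le d),\qquad
 |\Phi(z,\sigma)|\le R^{\eta-1}.
\end{equation}
Define $\Omega'$ in the same way from $\tau'$.

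\begin{lemma}\label{lem:kernel}
For every $N$,
\[
 |\cK_\tau\cK_{\tau'}|\lessapprox
 R^4|\Omega||\Omega'|\prod_{i=1}^dm_i^2+R^{-N}.
\]
\end{lemma}

\begin{proof}
Writing the two frequencies as $\lambda$ and $\sigma\lambda$, we have
\[
 \cK_\tau=\iiint\lambda\,\psi_+(\lambda/R)\psi_+(\sigma\lambda/R)\,
 e^{i\lambda\Phi}\chi_\tau^2\,\zeta(y)\zeta(\tilde y)
 \,dz\,d\lambda\,d\sigma.
\]
The $z$ integral is a product of one-dimensional integrals. We claim
that $\psi_0((\Gamma_i-\sigma)/w_i)$ can be inserted in the $i$th one
at the cost of an error $O(R^{-N})$.

If $\Lambda_i=1$, then $w_i\ge R^\eta$ and this cutoff equals one.
Otherwise $\lambda\epsilon_i\sim\Lambda_i$. On the support of the
complementary cutoff, \eqref{eq:dphi} and $|h_i|\le w_i/m_i$ give
\[
 |\partial_{z_i}\phi_i|\gtrsim w_i,\qquad
 |\partial_{z_i}^{k+1}\phi_i|\lesssim m_i^{-k}|\partial_{z_i}\phi_i|.
\]
The $k$th derivative of the amplitude is $O(m_i^{-k})$. Each
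integration by parts therefore gains $(\Lambda_iw_im_i)^{-1}=R^{-\eta}$,
which proves the claim.

The cutoffs do not depend on $\lambda$, and the $\lambda$ integral is
$O(R^2(1+R|\Phi|)^{-N})$. Up to $O(R^{-N})$, then, $|\cK_\tau|$ is
bounded by $R^2$ times the measure of the set of $(z,\sigma)$ in
\eqref{eq:Omega}. For fixed $\sigma$, the variable $z_i$ lies in a set
of measure $O(\min\{\rho_i,w_i/|h_i|\})=O(R^\eta m_i)$. Multiplying the
resulting bounds for $\tau$ and $\tau'$ proves the lemma.
\end{proof}

Suppose now that $\Omega$ and $\Omega'$ are nonempty. Let $J$ be the
convex hull of $\Omega\cup\Omega'$, and let
$\omega=\min\{|\Omega|,|\Omega'|\}$. Then
$|\Omega||\Omega'|\le\omega|J|$. Let $z^0$ be the centre of $\tau$, and
let $I_i\subset11Q_i'$ be the interval of length $10\rho_i$ centred at
$z_i^0$. We separate the indices at which stationary phase is
effective:
\[
 \cE=\{i:\Lambda_i|h_i|\rho_i^2>R^{4\eta}\}.
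\]

\begin{lemma}\label{lem:contact}
\textup{(a)} If $i\notin\cE$, then
$|J|\lessapprox(\Lambda_i\rho_i)^{-1}$.

\textup{(b)} If $i\in\cE$, then $|J|\sim\rho_i|h_i|$, and for each
$\sigma\in J$ there is a unique $z_i(\sigma)\in I_i$ with
$\Gamma_i(z_i(\sigma))=\sigma$.

\textup{(c)} Suppose $\cE\ne\varnothing$. Put $z_i(\sigma)=z_i^0$ for
$i\notin\cE$, and $F(\sigma)=\Phi(z(\sigma),\sigma)$. Then
$|F|\lessapprox R^{-1}$ on $\Omega\cup\Omega'$, and on $J$,
\begin{equation}\label{eq:F}
 F''=\frac r{(r-1)\sigma}\sum_{i\in\cE}
 \frac{\epsilon_i\tilde a_i\tilde y_i^{r}y_i}{h_i},\qquad
 -F'''\sim\sum_{i\in\cE}\frac{\epsilon_i}{h_i^2},
\end{equation}
with $y$ and $\tilde y$ evaluated at $z(\sigma)$. Moreover, there is
$\sigma_0\in J$ such that
\begin{equation}\label{eq:dd}
 \omega|J|\,|F''(\sigma_0)|+
 \omega|J|^2\sum_{i\in\cE}\frac{\epsilon_i}{h_i^2}\lessapprox R^{-1}.
\end{equation}
\end{lemma}

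\begin{proof}
If $i\notin\cE$, both $w_i$ and $\rho_i|h_i|$ are
$\lessapprox(\Lambda_i\rho_i)^{-1}$. Hence
\begin{equation}\label{eq:flat}
 |\Gamma_i(z_i)-\sigma|\lessapprox(\Lambda_i\rho_i)^{-1}
 \qquad(z_i\in I_i,\ \sigma\in J),
\end{equation}
first for $\sigma\in\Omega\cup\Omega'$ and then by convexity. This
gives (a).

If $i\in\cE$, then $\Lambda_i=R\epsilon_i$ and $\rho_i>\rho_i^{\min}$.
Thus $\tau_i^*$ and $(\tau_i')^*$ are at distance at least $\rho_i/2$.
Also
\[
 w_i=R^\eta(|h_i|/\Lambda_i)^{1/2}\le R^{-\eta}\rho_i|h_i|.
\]
Since $|\Gamma_i'|\sim|h_i|$, each $\sigma\in\Omega$ is attained by
$\Gamma_i$ within $O(R^{-\eta}\rho_i)$ of $\tau_i^*$, and similarly for
$\Omega'$. This proves (b), and also that
\begin{equation}\label{eq:sep}
 |\sigma-\sigma'|\sim|J|\qquad(\sigma\in\Omega,\ \sigma'\in\Omega').
\end{equation}

For (c), take $(z,\sigma)$ as in \eqref{eq:Omega}, for $\tau$ or
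$\tau'$. By \eqref{eq:dphi}, moving $z_i$ to $z_i(\sigma)$ changes
$\epsilon_i\phi_i$ by $O(\epsilon_iw_i^2/|h_i|)$ if $i\in\cE$. If
$i\notin\cE$, the change is $\lessapprox\epsilon_i/\Lambda_i$ by
\eqref{eq:flat}. Both quantities are $\lessapprox R^{-1}$, and so is
$|F(\sigma)|$.

For $i\in\cE$, the point $z_i(\sigma)$ is critical for $\phi_i$, and
$z_i'=y_i\tilde y_i/((r-1)\sigma h_i)$ by \eqref{eq:Gamma}. Therefore
$F'=\tilde c-\sum_i\epsilon_i\tilde a_i\tilde y_i^r$. Differentiating
gives the formula for $F''$, and then
\[
 \sigma F'''+F''=-\frac r{(r-1)^2\sigma}\sum_{i\in\cE}
 \frac{\epsilon_i\tilde a_i\tilde y_i^ry_i(ry_i+\tilde y_i)}{h_i^2}.
\]
All terms on the right have the same sign, whatever the signs of the
$h_i$. Since $|F''|\lesssim\rho_0\sum_{\cE}\epsilon_i/h_i^2$, we obtain
\eqref{eq:F} for small $\rho_0$.

For \eqref{eq:dd} we may assume $\omega>0$. Take as nodes the smallest
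and largest points of $\Omega$ and of $\Omega'$. Two nodes from the
same set are at distance at least $\omega$, and nodes from different
sets are at distance $\sim|J|$ by \eqref{eq:sep}. So the divided
difference of $F$ at any three nodes is
$\lessapprox(R\omega|J|)^{-1}$, and that at all four is
$\lessapprox(R\omega|J|^2)^{-1}$. These equal $F''/2$ and $F'''/6$ at
some points of $J$. Together with \eqref{eq:F} this proves
\eqref{eq:dd}.
\end{proof}

\subsection{The \texorpdfstring{$L^2$ to $L^{q_*}$}{L2 to Lq} estimate}

Choose $j$ with $\rho_j$ minimal, and set
\[
 \nu_i(x)=\frac{a_i(x)(x_i-z_i^0)^{r-1}}{a_j(x)(x_j-z_j^0)^{r-1}},
 \qquad X_i(x)=\frac1{x_i-z_i^0}.
\]
For $\mu\in\prod_i\rho_i\Z$ let $Q_\mu$ be the set of $x\in Q$ with
$\mu_i-\rho_i<\nu_i(x)\le\mu_i$ for all $i$. These sets partition $Q$,
and $\mu_i\sim1$ when $Q_\mu$ is nonempty.

Since $m_i,\rho_i\gtrsim\Lambda_i^{-1/2}$, we have
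$w_i\lesssim R^\eta\rho_i$. If $\sigma\in\Omega$, it follows that
$\Gamma_i(z_i^0)=\sigma+O(R^\eta\rho_i)$ for every $i$. As
$\nu_i(x)/\nu_i(\tilde x)=\Gamma_i(z_i^0)/\Gamma_j(z_j^0)$, we conclude
that
\begin{equation}\label{eq:block}
 \Omega\ne\varnothing,\quad x\in Q_{\mu'},\quad\tilde x\in Q_\mu
 \quad\Longrightarrow\quad|\mu_i-\mu_i'|\lesssim R^\eta\rho_i
 \quad(1\le i\le d).
\end{equation}

Let $\tilde x\in Q_\mu$, and put
\[
 H_i=\frac{X_i(\tilde x)-X_i(x)}{\Lambda_i\mu_i}
 =\frac{h_i}{\Lambda_i\mu_i(x_i-z_i^0)(\tilde x_i-z_i^0)}.
\]
Thus $|H_i|\sim|h_i|/\Lambda_i$, and $|H_i|\le1$ for small $\rho_0$. We
claim that
\begin{equation}\label{eq:frozen}
 |\Omega||\Omega'|\prod_{i=1}^d(\Lambda_i|h_i|m_i^2)\,
 \Big|\sum_{i=1}^d\frac1{H_i}\Big|\lessapprox1.
\end{equation}
We may assume that $\Omega$ and $\Omega'$ are nonempty. Each factor
$\Lambda_i|h_i|m_i^2$ is at most one. If $i\notin\cE$,
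Lemma~\ref{lem:contact}(a) gives
\[
 |\Omega||\Omega'|\,\Lambda_i|h_i|m_i^2\,|H_i|^{-1}
 \lesssim|J|^2\Lambda_i^2\rho_i^2\lessapprox1.
\]
To treat the indices in $\cE$, let
$B=\tilde a_j(\tilde x_j-z_j^0)^{r-1}\sim1$. Since
$z_i(\sigma_0)=z_i^0+O(\rho_i)$ and
$\nu_i(\tilde x)=\mu_i+O(\rho_i)$, at $z(\sigma_0)$ we have
\[
 \frac{R\epsilon_i\tilde a_i\tilde y_i^ry_i}{h_i}
 =\frac B{H_i}+O\Big(\frac{R\epsilon_i\rho_i}{|h_i|}\Big),
 \qquad i\in\cE.
\]
By Lemma~\ref{lem:contact}(b), the error is
$O(R|J|\epsilon_i/h_i^2)$. Hence \eqref{eq:F} and \eqref{eq:dd} give
\[
 \omega|J|\Big|\sum_{i\in\cE}\frac1{H_i}\Big|
 \lesssim R\omega|J|\Big(|F''(\sigma_0)|
 +|J|\sum_{i\in\cE}\frac{\epsilon_i}{h_i^2}\Big)\lessapprox1.
\]
This proves \eqref{eq:frozen}.

Recall that $\prod_{i\le d}\Lambda_i=R\Lambda\le R^d$. From
\eqref{eq:frozen} and the trivial bound
$|\Omega||\Omega'|\prod_im_i^2\lesssim1$, we obtain
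\[
 R^4|\Omega||\Omega'|\prod_im_i^2\lessapprox
 R^4(R\Lambda)^{-2}\,k_{R^{2d}}(H).
\]
For fixed $\mu$, the right side is a convolution kernel in the
coordinates $X_i/(\Lambda_i\mu_i)$, whose Jacobian is
$\sim(R\Lambda)^{-1}$. By Lemma~\ref{lem:conv}, its $L^{s'}\to L^s$
norm in the original coordinates is
\[
 \lessapprox R^4(R\Lambda)^{-2+2/s}=R^4(R\Lambda)^{-(d+1)/d}.
\]
By \eqref{eq:block}, each $Q_\mu$ interacts with $O(R^{d\eta})$ sets
$Q_{\mu'}$, and conversely. Since $s'\le2$, we also have
$\sum_\mu\|g\mathbf 1_{Q_\mu}\|_{s'}^2\le\|g\|_{s'}^2$. We can therefore
sum over the blocks by Cauchy--Schwarz, and Lemma~\ref{lem:kernel}
yields
\[
 \|\cK_\tau\cK_{\tau'}\|_{s'\to s}\lessapprox R^4(R\Lambda)^{-(d+1)/d}.
\]
Now \eqref{eq:whitney} and \eqref{eq:bil} give
\[
 \|Tf\|_{q_*}^2\lessapprox R^2(R\Lambda)^{-(d+1)/(2d)}
 \sum_\rho\sum_{\tau\sim\tau'}\|f_\tau\|_2\|f_{\tau'}\|_2
 \lessapprox R^2(R\Lambda)^{-(d+1)/(2d)}\|f\|_2^2.
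\]
This proves \eqref{eq:2q}.

\subsection{Decay in dimension three}

Let $d=3$. If $\min\{\Lambda_1,\Lambda_2\}<R^{1-\gamma}$, the right side
of \eqref{eq:44} is at least $R^{1-\gamma}$, while \eqref{eq:elem} gives
the bound $R^{1/4}$. So assume $\epsilon_1,\epsilon_2\ge R^{-\gamma}$.
It suffices to show, for each $\rho$, that
\begin{equation}\label{eq:d3}
 \Big\|\sum_{\tau\sim\tau'}Tf_\tau\,Tf_{\tau'}\Big\|_{L^2(Q)}^{1/2}
 \lessapprox R^{-1/100}\|f\|_4.
\end{equation}

Suppose first that $\rho_i\le R^{-1/20}$ for some $i$. The sum in
\eqref{eq:d3} is $O((\mathcal Sf)^2)$, where
$\mathcal Sf=(\sum_\tau|Tf_\tau|^2)^{1/2}$. Minkowski's inequality and
\eqref{eq:24} give
$\|\mathcal Sf\|_4\lesssim R^{\gamma/2}\|f\|_2$. Integrating
\eqref{eq:size} first in a variable other than $z_i$ shows that
$\int_\tau|K_x|\lesssim R^\gamma\rho_i$. Hence
\[
 (\mathcal Sf(x))^2\le\|f\|_\infty^2\,\|K_x\|_1\max_\tau\int_\tau|K_x|
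 \lesssim R^{\gamma-1/20}\|f\|_\infty^2.
\]
By interpolation,
$\|\mathcal Sf\|_8\lesssim R^{\gamma/2-1/80}\|f\|_4=R^{-1/100}\|f\|_4$.
H\"older's inequality on $Q$ gives \eqref{eq:d3}.

Suppose next that every $\rho_i>R^{-1/20}$. We claim that
$|\Omega||\Omega'|\lessapprox R^{-6/5}$. If some $i\notin\cE$, this
follows from Lemma~\ref{lem:contact}(a). Otherwise $3\in\cE$, so that
$|J|^2/h_3^2\sim\rho_3^2$, and \eqref{eq:dd} gives
$\omega\lessapprox R^{-9/10}$. Moreover $|F'''|\gtrsim1$ on $J$. The
standard sublevel set estimate then gives
$|\Omega|,|\Omega'|\lessapprox R^{-1/3}$, and the claim follows.

Since $\int_{|h_i|\le1}m_i^2\,dh_i\lesssim\Lambda_i^{-1}\log R$,
Lemma~\ref{lem:kernel} and Schur's test give
\[
 \|\cK_\tau\cK_{\tau'}\|_{2\to2}\lessapprox R^{4-6/5-3+2\gamma}
 =R^{-19/100}.
\]
By \eqref{eq:bil}, the left side of \eqref{eq:d3} is
$\lessapprox R^{-19/400}\|f\|_2$. As $f$ is supported in $Q'$, this
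implies \eqref{eq:d3}. The proof of Proposition~\ref{prop:local} is
complete.\qed

\section{Global estimates and sharpness}\label{sec:global}

\subsection{From local to global bounds}

For $I\subset\{1,\dots,n\}$ let $I^c$ be its complement in
$\{1,\dots,n\}$. Let $\epsilon^I$ be obtained from $\epsilon$ by setting
$\epsilon_i=0$ for $i\in I^c$. We omit $(p,q)$ from the notation for
the norms.

\begin{lemma}\label{lem:ltg}
Let $R\ge2$ and $N\ge1$. If $2\le p\le q<\infty$ or $1<p=q<2$, then
\[
 \bM_R^\epsilon\lesssim_NR^{-N}+\sum_IW_I\prod_{i\in I^c}\Lambda_i^{-N}.
\]
Here $W_I=\bL_R^{\epsilon^I}$ in the first case, and in the second
\[
 W_I=\big(\bL_R^{\epsilon^I}\big)^{p/2}
 \Big(\sum_{R'\le R}\bM_{R'}^{\epsilon^I}\Big)^{1-p/2}.
\]
\end{lemma}

\begin{proof}
Let $K_R^{I,a,c}$ be the kernel \eqref{eq:K} formed with the variables
$y_i$, $i\in I\cup\{d\}$, alone. The full kernel for $\epsilon^I$ is its
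tensor product with copies of $\zeta_0$. Testing on
$g\otimes\mathbf 1_{[-4,4]^{I^c}}$ shows that the local and global
maximal operators of these kernels have norms
$O(\bL_R^{\epsilon^I})$ and $O(\bM_R^{\epsilon^I})$.

Put $\varphi_i(y,\lambda)=\zeta_0(y)e^{i\lambda\epsilon_ia_iy^r}$ for
$y\in\R$, so that
\[
 K_R^{a,c}(y)=\int\psi(\lambda/R)e^{-i\lambda c}
 \prod_{i=1}^d\varphi_i(y_i,\lambda)\,d\lambda.
\]
Choose $\widetilde\psi\in C_c^\infty(\R\setminus\{0\})$ equal to one on
$C^{-1}\le|\xi|\le C$, with $C$ large. Let $P_i$ be the multiplier
$\widetilde\psi(\xi_i/\Lambda_i)$, and let $E_i=(1-P_i)\varphi_i$. For
$R/4\le|\lambda|\le4R$ and $k\le2$,
\begin{equation}\label{eq:E}
 |(R\partial_\lambda)^kE_i(y,\lambda)|\lesssim_N
 \Lambda_i^{-N}(1+|y|)^{-2}.
\end{equation}
If $\Lambda_i=1$, this holds because the $\varphi_i$ form a bounded
family of test functions. Otherwise
$|\lambda\epsilon_ia_i|\sim\Lambda_i$. On the support of
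$1-\widetilde\psi(\xi/\Lambda_i)$, the phase of
$\widehat{\varphi_i}(\xi)$ then has derivative
$\gtrsim\Lambda_i+|\xi|$, and \eqref{eq:E} follows by integration by
parts.

Split $\varphi_d=P_d\varphi_d+E_d$. By \eqref{eq:E}, the maximal function
of the term containing $E_d$ is
$O(R^{-N}\mathcal H_1\cdots\mathcal H_df)$. In the other term, split each
remaining $\varphi_i$ in the same way. Consider the summand with
$P_i\varphi_i$ for $i\in I\cup\{d\}$ and $E_i$ for $i\in I^c$. By
\eqref{eq:E} and Fourier inversion in $\lambda$, on the support of
$\psi(\lambda/R)$ we can write
\[
 E_i(y,\lambda)=\int b_i(y,\xi)e^{-i\lambda\xi/R}\,d\xi,\qquad
 |b_i(y,\xi)|\lesssim\Lambda_i^{-N}(1+|y|)^{-2}(1+|\xi|)^{-2}.
\]
The factor $e^{-i\lambda\xi/R}$ only shifts $c$. The maximal function of
this summand is therefore at most a constant times
\[
 \Big(\prod_{i\in I^c}\Lambda_i^{-N}\mathcal H_i\Big)\mathcal N_If,
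 \qquad
 \mathcal N_Ig=\sup_{k,a,c}2^{\alpha\langle k\rangle}
 |(K_R^{I,a,c})_k*\Delta_kg|.
\]
Here $\mathcal N_I$ acts in the variables indexed by $I\cup\{d\}$, and
$\Delta_k$ has multiplier
$\prod_i\widetilde\psi(2^{k_i}\xi_i/\Lambda_i)$ in those variables. By
Minkowski's inequality, it remains to show that
$\|\mathcal N_I\|_{p\to q}\lesssim W_I$.

By scaling, the supremum over $(a,c)$ for each fixed $k$ has norm
$O(\bL_R^{\epsilon^I})$. The product Littlewood--Paley inequality gives
$\|(\sum_k|\Delta_kg|^2)^{1/2}\|_p\lesssim\|g\|_p$. If $2\le p\le q$,
we conclude that
\[
 \|\mathcal N_Ig\|_q\lesssim\bL_R^{\epsilon^I}
 \Big(\sum_k\|\Delta_kg\|_p^q\Big)^{1/q}
 \lesssim\bL_R^{\epsilon^I}\|g\|_p.
\]

Let $1<p=q<2$, and consider the map
\[
 (g_k)_k\longmapsto\Big(\sup_{a,c}|(K_R^{I,a,c})_k*g_k|\Big)_k.
\]
Its norm on $L^p(\ell^p)$ is $O(\bL_R^{\epsilon^I})$. To bound it on
$L^p(\ell^\infty)$, choose an integrable $\Theta\ge(1+|\cdot|)^{-2}$
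with $\widehat\Theta$ supported in $[-1,1]$. One can take a multiple of
the convolution of $(1+|\cdot|)^{-2}$ with a nonnegative Schwartz
function having such a Fourier transform. Since $\psi_0=1$ on
$[-1,1]$, \eqref{eq:size} gives
\[
 |K_R^{I,a,c}|\lesssim\zeta\,R\,\Theta(R(G_a-c))
 =\frac1{2\pi}\int\Theta(\xi)\sum_{R'\le R}K_{R'}^{I,a,c+\xi/R}\,d\xi.
\]
Convolving dilates of this majorant with $\sup_k|g_k|$ shows that the
norm on $L^p(\ell^\infty)$ is
$O(\sum_{R'\le R}\bM_{R'}^{\epsilon^I})$. After linearization, complex
interpolation gives the norm $O(W_I)$ on $L^p(\ell^2)$. Taking
$g_k=\Delta_kg$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
Each bound in Proposition~\ref{prop:local} is a power of $R$ times a
power of $\Lambda$. Replacing $\epsilon$ by $\epsilon^I$ multiplies it
by a fixed power of $\prod_{i\in I^c}\Lambda_i$. Lemma~\ref{lem:ltg}
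with large $N$ thus gives the global forms of
\eqref{eq:24}--\eqref{eq:44}.

For \eqref{eq:pp}, first let $1<p<(n+2)/n$, and put
$B_R^\epsilon=R^{1/p}\Lambda^{-1/(2p')}$. Interpolating
\eqref{eq:elem} and \eqref{eq:24} gives
$\bL_R^\epsilon(p,p)\lesssim B_R^\epsilon$. Our choice of $p$ ensures
that $2^{1/p-n/(2p')}>1$, and $B_{2R}^\epsilon/B_R^\epsilon$ is at least
this number. Consequently $B_R^\epsilon\ge1$ and
$\sum_{R'\le R}B_{R'}^\epsilon\lesssim B_R^\epsilon$. For fixed $R_0$,
\[
 Y=\sup_\epsilon\max_{R\le R_0}\bM_R^\epsilon(p,p)/B_R^\epsilon
\]
is finite, because $\bM_R^\epsilon(p,p)\lesssim R$. Lemma~\ref{lem:ltg}
gives $Y\lesssim1+Y^{1-p/2}$, with a constant independent of $R_0$.
Hence $Y\lesssim1$, which is \eqref{eq:pp} for these $p$. The other
values of $p$ follow by interpolation with $p=2$ and $p=\infty$.
\end{proof}

\subsection{Necessary conditions}

Suppose $M_\loc$ maps $L^p$ to $L^q$. We test it on indicator
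functions, which can be replaced by continuous majorants of comparable
norm. Below $\delta>0$ is small. The first three examples are those of
\cite[Section~6.2]{LLO26}, and the Knapp example among them is due to
\cite{HZ}. The fourth is new.

Sums of widely separated translates of one function show that
$p\le q$. If $f$ is the indicator of the $\delta$-neighbourhood of
$S_r$, then $M_\loc f\gtrsim1$ on $|x|<\delta$. Hence
$\delta^{d/q}\lesssim\delta^{1/p}$, and $q\le dp$.

Next let $x$ lie in a small fixed neighbourhood of
$\frac32d^{-1/r}(1,\dots,1)$, and choose
$t_j=x_j^{1-1/r}(\sum_ix_i)^{1/r}\in[1,2]$. The surface
$x-\mathrm D_tS_r$ passes through the origin, is smooth there, and has
normal $(1,\dots,1)$. For the plate
\[
 E_\delta=\{|z|\le\delta,\ |z_1+\dots+z_d|\le\delta^2\}
\]
we therefore have $A\mathbf 1_{E_\delta}(x,t)\gtrsim\delta^n$, while
$|E_\delta|\sim\delta^{n+2}$.

For the other two examples take $1\le x_d\le2$ and
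$t=(x_d^{1/r},\dots,x_d^{1/r},x_d)$. Near the pole $(0,\dots,0,1)$ of
$S_r$, the points $z=x-\mathrm D_ty$ are parametrized by
$w=x_d^{1/r}y'$ as
\begin{equation}\label{eq:pole}
 z'=x'-w,\qquad z_d=\frac1r\sum_{i=1}^n|w_i|^r+O(|w|^{2r}).
\end{equation}
The part $|w|\le\delta$ has measure $\sim\delta^n$. If $|x'|\le\delta$,
it lies in the box $\{|z'|\le2\delta,\ |z_d|\le C\delta^r\}$. Thus
$\delta^{n+n/q}\lesssim\delta^{(n+r)/p}$, which is the non-strict form
of the first inequality in the second line of \eqref{eq:region}.

If $|x'|\le\delta^{r+1}$, then
$\big||z_i|^r-|w_i|^r\big|\lesssim\delta^{2r}$ for $i\le n$. The same
part of the surface now lies in the much thinner set
\[
 \Big\{|z'|\le2\delta,\ \Big|z_d-\frac1r\sum_{i=1}^n|z_i|^r\Big|
 \le C\delta^{2r}\Big\}.
\]
Hence $\delta^{n+n(r+1)/q}\lesssim\delta^{(n+2r)/p}$, which is the
non-strict form of the last inequality in \eqref{eq:region}.

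It remains to treat $p\le p_c$. If $p_c=(n+2)/n$, keep the plates
$E_\delta$. If $p_c=r/n$, let
$E_\delta=\{|z'|\le2,\ |z_d|\le C\delta^r\}$ and use \eqref{eq:pole}
with $|x'|\le1$. In both cases the sets $E_\delta$ are nested, with
$|E_\delta|\sim\delta^{np_c}$. Also
$A\mathbf 1_{E_\delta}(x,t(x))\gtrsim\delta^n$ on a fixed set of
positive measure, with $t(x)$ independent of $\delta$. For
\[
 f_L=\sum_{j=1}^L2^{jn}\mathbf 1_{E_{2^{-j}}}
\]
we get $M_\loc f_L\gtrsim L$ on that set, whereas
$\|f_L\|_{L^{p_c,b}}\lesssim L^{1/b}$. The $f_L$ are supported in a
fixed ball. Letting $L\to\infty$ therefore excludes every $p\le p_c$,
for all $q$, and excludes $L^{p_c,b}$ with $b>1$ in
Theorem~\ref{thm:end}. This completes the proofs of
Theorems~\ref{thm:main} and~\ref{thm:end}.\qed

\end{document}
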